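\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tcolorbox,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{exmp}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Con}{\mathfrak{C}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\egr}{\mathsf{egr}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\title{Borel Local Lemma: a short proof via local potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lov\'asz Local Lemma provides labelings that satisfy a family of weakly interacting constraints, but these labelings need not be Borel. Bernshteyn and Yu proved that a Borel one exists, for an arbitrary standard probability space of labels, when the exponential growth rate of the dependency graph is suitably bounded. Their argument solves an auxiliary constraint satisfaction problem to obtain an input table for the Moser--Tardos Algorithm. We give a short proof of the same theorem that needs no table and no auxiliary problem. Starting from a constant labeling, we relabel violated constraints by a single greedy rule and show that the process stabilizes.
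\end{abstract}

\maketitle

\section{Introduction}

Borel combinatorics asks which existence theorems remain true when the object sought has to be a Borel set or function; see \cite{KM,Pik} for surveys. The \emph{Lov\'asz Local Lemma} (LLL) is a natural target, since a Borel form of it settles many problems at once. Bernshteyn and Yu \cite{BY}, extending work of Cs\'oka, Grabowski, M\'ath\'e, Pikhurko, and Tyros \cite{CGMPT}, established such a form under a growth assumption. The aim of this note is to prove their theorem more simply. We keep their terminology.

\begin{defn}[Constraint satisfaction problems]
A \textbf{CSP} $\Pi=(V,\Lambda,\Con,\dom,\Bad)$ consists of sets $V$ of \textbf{variables}, $\Lambda$ of \textbf{labels}, and $\Con$ of \textbf{constraints}, together with a finite set $\dom(c)\subseteq V$ and a set $\Bad(c)\subseteq\Lambda^{\dom(c)}$ for every $c\in\Con$. A \textbf{labeling} $f\colon V\to\Lambda$ \textbf{violates} $c$ if $f|_{\dom(c)}\in\Bad(c)$, and it is a \textbf{solution} if it violates no constraint. The \textbf{dependency graph} $D_\Pi$ has vertex set $\Con$ and joins two distinct constraints when their domains meet.
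\end{defn}

Given a probability measure $\P$ on $\Lambda$, we write $\P$ for its powers as well.

\begin{theo}[Lov\'asz Local Lemma \cite{EL,Spe}]\label{theo:LLL}
Let $\Pi$ be a CSP whose labels form a standard probability space $(\Lambda,\P)$. If every $\Bad(c)$ is measurable with $\P[\Bad(c)]\le p$, all degrees in $D_\Pi$ are at most $d$, and $\e\,p\,(d+1)<1$, then $\Pi$ has a solution.
\end{theo}

When $\Pi$ is a \emph{Borel} CSP (see \S\ref{subsec:prelim}), one would like the solution to be Borel too. This requires a further hypothesis.

\begin{exmp}[Sinkless orientation]
Orienting a $d$-regular graph with no sinks is a CSP with one two-valued variable per edge and one constraint per vertex. Here $p=2^{-d}$, so Theorem~\ref{theo:LLL} applies once $d\ge4$. Yet for every $d$ there is a $d$-regular Borel graph with no Borel sinkless orientation, as Thornton \cite{Tho} showed using the method of Marks \cite{Mar}.
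\end{exmp}

\begin{defn}[Growth]
For a graph $G$ of bounded degree, let $B_G(x,r)$ be the set of vertices within distance $r$ of $x$, and put $\gamma_G(r):=\sup_x|B_G(x,r)|$. The \textbf{exponential growth rate} of $G$ is $\egr(G):=\inf_{r\ge1}\gamma_G(r)^{1/r}$.
\end{defn}

Cs\'oka \emph{et al.}~\cite{CGMPT} obtained a Borel solution under the hypotheses of Theorem~\ref{theo:LLL} when $\egr(D_\Pi)=1$, the set $\Lambda$ is finite, and the domains have bounded size. The main theorem of \cite{BY} drops the last two conditions and relaxes the first:

\begin{tcolorbox}
\begin{theo}[Bernshteyn--Yu \cite{BY}]\label{theo:main}
Let $\Pi=(V,\Lambda,\Con,\dom,\Bad)$ be a Borel CSP, $\P$ a Borel probability measure on $\Lambda$, and $p\in[0,1)$, $d\in\N$, $s>1$. Assume that:
\begin{enumerate}[label={\normalfont(\roman*)}]
\item every $c\in\Con$ has $\P[\Bad(c)]\le p$ and degree at most $d$ in $D_\Pi$,
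\item $\egr(D_\Pi)<s$, and
\item $p\,(\e\,(d+1))^s<1$.
\end{enumerate}
Then some Borel function $f\colon V\to\Lambda$ is a solution to $\Pi$.
\end{theo}
\end{tcolorbox}

If $\egr(D_\Pi)=1$, then $s$ may be taken arbitrarily close to $1$, so the usual condition $\e\,p\,(d+1)<1$ is enough.

The proofs in \cite{CGMPT,BY} both rest on the algorithm of Moser and Tardos \cite{MT}, which keeps resampling the variables of violated constraints. Both first prepare a Borel \emph{table} listing all the labels the algorithm will ever draw, and then run the algorithm on it. In \cite{BY}, the table is a solution to a second CSP, with label set $\Lambda^\N$, that forbids certain F\o lner-type runs. Its bad events are estimated by applying two theorems on witness digraphs from \cite{HH} to yet another family of CSPs. It is then solved by a separate Borel local lemma, with the criterion $p\,(d+1)^{d+1}<1$.

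We omit this whole first phase and choose each label at the moment it is needed. There are two ingredients.
\begin{enumerate}[label=(\alph*)]
\item Every finite set $S$ of constraints has a \emph{potential} $X_S$, a function of the current labeling that is bounded above and below. Put $\kappa=\e\,(d+1)$. On average, resampling a violated constraint multiplies $X_S$ by at most $\kappa^{1-s}$ if the constraint lies in $S$, and by at most $\kappa$ if it borders $S$.
\item Each constraint keeps its own \emph{account} for each of the boundedly many balls $S$ near it. The account is the product of the normalized factors by which that constraint has changed $X_S$. New labels are chosen so that the sum of the constraint's accounts does not go up.
\end{enumerate}
The point of (b) is that controlling several potentials at once costs a bounded factor \emph{per constraint}, however often that constraint is relabeled. It follows that, up to an additive constant, a ball together with its boundary sees at least $s$ times as many relabelings as the ball alone. By the growth bound, the number of relabelings of each constraint is then bounded.

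Several ideas are borrowed. From \cite{BY} we take the device of treating boundary constraints as always violated, the use of large section uniformization, and the final comparison of concentric balls around a most frequently relabeled constraint. Products of commuting resampling operators were used to analyze the Moser--Tardos Algorithm by Harris, Iliopoulos, and Kolmogorov \cite{HIK}. We index these products by the traces of Cartier and Foata \cite{CF}, which Knuth \cite[\S7.2.2.2]{Knu} also applies to the LLL. Traces are equivalent to the witness structures of \cite{KS,HH}, and the estimate in Claim~\ref{claim:count} is a standard one in that theory. Sums over witness structures drive the derandomizations in \cite{MT,CGH}, where they serve to fix a table in advance. The rule in (b) is a form of the multiplicative weights method \cite{AHK}. Finally, Conley and Tamuz \cite{CT} used growth to show that a Borel local search converges, in the case of unfriendly colorings. What is new here, to our knowledge, is the combination of bounded local potentials with separate accounts for each constraint.

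We construct the potentials in \S\ref{sec:potentials} and prove Theorem~\ref{theo:main} in \S\ref{sec:Borel}. The only results quoted without proof are four standard facts from descriptive set theory, listed in \S\ref{subsec:prelim}.

\section{Resampling operators and local potentials}\label{sec:potentials}

From now on, $\Pi$, $\P$, $d$, and $s$ are as in Theorem~\ref{theo:main}. Set $D:=D_\Pi$ and $\kappa:=\e\,(d+1)$, so that
\[
\P[\Bad(c)]\le\kappa^{-s}\qquad\text{for all }c\in\Con.
\]
For $U\subseteq\Con$, let $\dom(U)$ be the union of the domains of the members of $U$, and let $N[U]$ consist of $U$ and all its neighbors in $D$. We drop the braces when $U=\{c\}$. Growth plays no role in this section.

\subsection{Operators and traces}

Write $f[\phi]$ for the labeling $f$ overwritten by a partial labeling $\phi$. Let $g$ be a bounded Borel function of finitely many labels. For finite $U\subseteq\Con$, define
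\[
(\E_Ug)(f):=\int_{\Lambda^{\dom(U)}}g(f[\phi])\,\mathrm d\P(\phi).
\]
Then $\E_Ug$ does not depend on the labels in $\dom(U)$, and $\E_U\E_{U'}=\E_{U\cup U'}$ by Fubini's theorem.

Fix a finite set $S\subseteq\Con$ for the rest of the section, and let $T:=N[S]$. For $c\in T$, put
\[
b_c(f):=\begin{cases}
\kappa^s&\text{if $c\in S$ and $f$ violates $c$},\\
0&\text{if $c\in S$ and $f$ does not violate $c$},\\
1&\text{if $c\in T\setminus S$},
\end{cases}
\qquad\text{and}\qquad A_cg:=b_c\cdot\E_cg.
\]
The function $b_c$ depends only on the labels in $\dom(c)\cap\dom(S)$, and it satisfies $0\le b_c\le\kappa^s$ and $\E_cb_c\le1$. If $a,c\in T$ are distinct and nonadjacent, then their domains are disjoint, and so
\begin{equation}\label{eq:commute}
A_aA_cg=b_a\,b_c\,\E_{\{a,c\}}g=A_cA_ag.
\end{equation}

Consider finite words in the alphabet $T$. A \textbf{swap} interchanges two consecutive letters that are distinct and nonadjacent in $D$, and a \textbf{trace} is a class of words under the equivalence relation generated by swaps. We write $|w|$ for the length of a trace $w$ and $cw$ for the trace obtained by prefixing the letter $c$. The map $w\mapsto cw$ is injective: if two words differ by a swap, then after the first $c$ is deleted from each, they are equal or differ by a swap. By \eqref{eq:commute}, the operator $A_w:=A_{c_1}\cdots A_{c_k}$ does not depend on the word $c_1\dots c_k$ chosen to represent $w$.

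\subsection{The potential of a finite set}

The \textbf{potential} of $S$ is the following sum over all traces, where $\one$ is the constant function $1$:
\begin{equation}\label{eq:X}
X_S:=\sum_w\kappa^{-|w|}A_w\one.
\end{equation}
Let $\chi_S$ denote the indicator function of $S$.

\begin{lemma}\label{lemma:potential}
The function $X_S$ depends only on the labels in $\dom(S)$. Moreover:
\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{item:bounds} $1\le X_S\le(2\kappa^s)^{|N[S]|}$, and
\item\label{item:drift} if $f$ violates $c\in N[S]$, then $(\E_cX_S)(f)\le\kappa^{1-s\chi_S(c)}\,X_S(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $b_c$ depends only on the labels in $\dom(S)$, and hence so does each $A_w\one$. All terms in \eqref{eq:X} are nonnegative, and the empty trace contributes $1$. The upper bound in \ref{item:bounds} is proved in \S\ref{subsec:bounded}. For \ref{item:drift}, keep only the traces of the form $cw$ in \eqref{eq:X}. Since $w\mapsto cw$ is injective, monotone convergence gives
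\[
X_S\ \ge\ \sum_w\kappa^{-|w|-1}A_cA_w\one\ =\ \kappa^{-1}\,b_c\,\E_cX_S.
\]
It remains to note that $b_c(f)=\kappa^{s\chi_S(c)}$ when $f$ violates $c$.
\end{proof}

\subsection{The potential is bounded: Proof of Lemma~\ref{lemma:potential}\ref{item:bounds}}\label{subsec:bounded}

The upper bound is the product of the next two estimates.

\begin{claim}
For every trace $w$, we have $A_w\one\le\kappa^{s|T|}$.
\end{claim}

\begin{proof}
We show by induction on $|w|$ that $\E_UA_w\one\le\kappa^{s|T\setminus U|}$ for all $U\subseteq T$; the claim is the case $U=\varnothing$. The inequality is clear for the empty trace. Let $w=cw'$ and $g:=A_{w'}\one$. If $c\in U$, then $\E_U=\E_U\E_c$, so
\[
\E_UA_cg=\E_U\big((\E_cb_c)(\E_cg)\big)\le\E_U\E_cg=\E_Ug.
\]
If $c\notin U$, then $\E_UA_cg\le\kappa^s\,\E_{U\cup\{c\}}g$. In either case the inductive hypothesis for $w'$ gives the required bound.
\end{proof}

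\begin{claim}\label{claim:count}
We have $\sum_w\kappa^{-|w|}\le2^{|T|}$.
\end{claim}

\begin{proof}
Let $\beta:=1+1/(d+1)$, so that $\beta\le2$ and $\beta^{d+1}\le\e$. Call $c$ an \emph{initial letter} of $w$ if $w=cw'$ for some trace $w'$. For $k\in\N$ and $U\subseteq T$, let $Z(k,U)$ be the sum of $\kappa^{-|w|}$ over the traces of length at most $k$ whose initial letters all lie in $U$. It suffices to prove that $Z(k,U)\le\beta^{|U|}$. We use induction on $k$ and, for fixed $k$, on $|U|$.

If $k=0$ or $U=\varnothing$, only the empty trace is counted. Otherwise, pick $c\in U$ and let $U':=U\cup(N[c]\cap T)$, so that $|U'|\le|U|+d$. Consider a trace $w$ counted in $Z(k,U)$. If $c$ is not an initial letter of $w$, then $w$ is counted in $Z(k,U\setminus\{c\})$. If $w=cw'$, then $w'$ is counted in $Z(k-1,U')$, because an initial letter of $w'$ outside $N[c]$ can be swapped with $c$ and is therefore an initial letter of $w$. Hence
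\[
Z(k,U)\ \le\ \beta^{|U|-1}+\kappa^{-1}\beta^{|U|+d}\ =\ \beta^{|U|-1}\left(1+\frac{\beta^{d+1}}{\e\,(d+1)}\right)\ \le\ \beta^{|U|}.\qedhere
\]
\end{proof}

\section{Constructing a Borel solution}\label{sec:Borel}

\subsection{Preliminaries}\label{subsec:prelim}

The finite subsets of a standard Borel space form a standard Borel space, and we identify a finite partial labeling with its graph in $V\times\Lambda$. As in \cite{BY}, a CSP is \textbf{Borel} if $V$, $\Lambda$, and $\Con$ are standard Borel spaces, the map $\dom$ is Borel, and the set $\{(c,\phi):\phi\in\Bad(c)\}$ is Borel. Its dependency graph is then Borel.

We use the following facts, in which $Y$ and $W$ are standard Borel spaces and $\mu$ is a Borel probability measure on $W$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:LN} A Borel set $Q\subseteq Y\times W$ with countable sections $Q_y$ has Borel projection to $Y$ and is a countable union of graphs of Borel partial functions (Luzin--Novikov \cite[Thm.~18.10]{Kec}).
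\item\label{F:int} If $g\colon Y\times W\to\mathbb R$ is bounded and Borel, then $y\mapsto\int g(y,\cdot)\,\mathrm d\mu$ is Borel \cite[Thm.~17.25]{Kec}.
\item\label{F:unif} If $Q\subseteq Y\times W$ is Borel and $\mu(Q_y)>0$ for all $y\in Y$, then $Q$ contains the graph of a Borel function $Y\to W$ \cite[Cor.~18.7]{Kec}.
\item\label{F:col} A Borel graph of bounded degree has a Borel proper coloring with finitely many colors \cite[Prop.~4.6]{KST}.
\end{enumerate}

\subsection{The relabeling process}

We may assume that $\Con\ne\varnothing$. Since $\egr(D)<s$, we can fix $R\ge1$ with
\[
\gamma_D(R)<s^R,\qquad\text{and we set}\qquad K:=R\,\gamma_D(R).
\]
In what follows, a \textbf{ball} is a set $S=B_D(x,r)$ with $0\le r<R$. Balls are indexed by the pairs $(x,r)$, and different pairs count as different balls. Say that $c$ \textbf{watches} $S$ if $c\in N[S]$. Because $N[S]=B_D(x,r+1)\subseteq B_D(x,R)$, each ball has at most $K$ watchers, and each constraint watches at most $K$ balls.

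Apply \ref{F:col} to the graph joining distinct constraints at distance at most $2R$ in $D$. This yields a Borel coloring of $\Con$ by $\{0,\dots,m-1\}$, for some $m$, in which constraints of the same color have disjoint domains and \emph{no ball has two watchers of the same color}.

We define labelings $f_n$, together with a positive \textbf{account} $\pi_n(c,S)$ for each constraint $c$ and each ball $S$ that it watches. Let $f_0$ be constant and let $\pi_0(c,S):=1$. At stage $n$, call $c$ \textbf{active} if its color is $n\bmod m$ and $f_n$ violates it. For an active $c$, a ball $S$ watched by $c$, and $\phi\in\Lambda^{\dom(c)}$, put
\[
\rho_n(c,S,\phi):=\kappa^{s\chi_S(c)-1}\,\frac{X_S(f_n[\phi])}{X_S(f_n)}.
\]
By Lemma~\ref{lemma:potential}\ref{item:drift}, this has mean at most $1$ as a function of $\phi$. A random variable is at most its mean with positive probability, so the labelings $\phi$ satisfying
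\begin{equation}\label{eq:rule}
\sum_{S\text{ watched by }c}\pi_n(c,S)\,\rho_n(c,S,\phi)\ \le\ \sum_{S\text{ watched by }c}\pi_n(c,S)
\end{equation}
form a set of positive measure. Choose one of them, $\phi_c$, for each active $c$. Obtain $f_{n+1}$ by overwriting $f_n$ with all the $\phi_c$, and for active $c$ set
\[
\pi_{n+1}(c,S):=\pi_n(c,S)\,\rho_n(c,S,\phi_c).
\]
The accounts of the other constraints do not change. By \eqref{eq:rule}, the sum of the accounts of a constraint never increases, so
\begin{equation}\label{eq:accounts}
\pi_n(c,S)\le K\qquad\text{for all $n$, $c$, and $S$.}
\end{equation}

\begin{claim}\label{claim:Borel}
The $\phi_c$ can be chosen so that every $f_n$ and every $\pi_n$ is Borel.
\end{claim}

\begin{proof}
Fix Borel linear orders on $V$ and $\Con$. By \ref{F:LN}, the increasing lists of $N[S]$ and of $\dom(N[S])$ are Borel functions of the ball $S$. Split the balls into countably many Borel classes according to the lengths of these lists, the positions of the members of $S$, and the incidences between listed variables and listed domains. On one class, \eqref{eq:X} is a sum over a fixed countable set of traces, and each term is built from Borel functions by finitely many products and integrations over $\Lambda$. By \ref{F:int}, $X_S$ is jointly Borel in $S$ and the labels of the listed variables.

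Now suppose that $f_n$ and $\pi_n$ are Borel. Then the set of active constraints is Borel and, by the previous paragraph and \ref{F:LN}, so is the set of pairs $(c,\phi)$ satisfying \eqref{eq:rule}. Use the order on $V$ to identify $\Lambda^{\dom(c)}$ with $\Lambda^{|\dom(c)|}$, and apply \ref{F:unif} for each value of $|\dom(c)|$. This gives a Borel choice $c\mapsto\phi_c$. Then $\pi_{n+1}$ is Borel, and so is $f_{n+1}$ by \ref{F:LN}.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}

Run the process with the choices given by Claim~\ref{claim:Borel}. Let $t_n(c)$ be the number of stages before stage $n$ at which $c$ is active, and let $t_n(U):=\sum_{c\in U}t_n(c)$ for finite $U\subseteq\Con$. Put $C:=K\log_\kappa(2\kappa^sK)$.

\begin{claim}\label{claim:expand}
For every ball $S$ and every $n\in\N$, we have $s\,t_n(S)\le t_n(N[S])+C$.
\end{claim}

\begin{proof}
We check by induction on $n$ that
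\begin{equation}\label{eq:telescope}
\prod_{c\in N[S]}\pi_n(c,S)\ =\ \kappa^{s\,t_n(S)-t_n(N[S])}\,\frac{X_S(f_n)}{X_S(f_0)}.
\end{equation}
Both sides equal $1$ when $n=0$. Only the watchers of $S$ can change labels in $\dom(S)$, and at most one watcher is active at stage $n$. If none is, neither side changes. If the watcher $c$ is active, then $X_S(f_{n+1})=X_S(f_n[\phi_c])$, and both sides are multiplied by $\rho_n(c,S,\phi_c)$. This proves \eqref{eq:telescope}.

By \eqref{eq:accounts}, the left side of \eqref{eq:telescope} is at most $K^K$. By Lemma~\ref{lemma:potential}\ref{item:bounds}, the fraction on the right is at least $(2\kappa^s)^{-K}$. Taking logarithms gives the claim.
\end{proof}

Fix $n$. Since $t_n(c)\le n$ for all $c$, some $x\in\Con$ attains $M:=\max_ct_n(c)$. Apply Claim~\ref{claim:expand} successively to $B_D(x,0),\dots,B_D(x,R-1)$ to get
\[
s^RM\ \le\ t_n\big(B_D(x,R)\big)+C\,(1+s+\dots+s^{R-1})\ \le\ \gamma_D(R)\,M+CRs^R.
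\]
As $\gamma_D(R)<s^R$, it follows that $M\le CRs^R/(s^R-\gamma_D(R))$, a bound independent of $n$. Thus every constraint is active only finitely many times.

A variable lies in at most $d+1$ domains, so its label is eventually constant. The limit labeling $f$ is Borel, since every $f_n$ is. Suppose $f$ violated a constraint $c$. As $\dom(c)$ is finite, $f_n$ would violate $c$ for all large $n$, and $c$ would be active at every $m$-th stage from some point on. This is impossible, so $f$ is a Borel solution to $\Pi$. \qed

\end{document}
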